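\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\swap}{swap}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

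\title{Involutions interchanging area and dinv on labelled paths above any
line and on decorated Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For labelled lattice paths above an arbitrary line, we give an explicit
involution that interchanges area and dinv and preserves the inverse descent
set of the reading word. Special cases are parking functions and
$(m,n)$-Dyck paths for all $m$ and $n$, labelled or not. We do the same for
partially labelled Dyck paths with decorated rises. This proves bijectively
the $q,t$-symmetry of the combinatorial sides of the shuffle theorem, its
rational and any-line versions, and the extended Delta theorem. The maps are
assembled by the Garsia--Milne involution principle from elementary
cancellations on integer words.
\end{abstract}

\section*{Introduction}

For a lattice path $P$ with labelled north steps, let $\asc(P)$ be the set of
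positive labels $v$ such that $v+1$ lies farther than $v$ from the boundary
line. We construct an involution $\Phi$ with
\[
 \area(\Phi P)=\dinv(P),\qquad \dinv(\Phi P)=\area(P),\qquad
 \asc(\Phi P)=\asc(P)
\]
on each of two families (Theorem~\ref{thm:main}). The first consists of the
labelled paths above a line of any positive slope and any intercept. The
second consists of the labelled Dyck paths with prescribed numbers of zero
labels and decorated rises. No condition is imposed on area, dinv or deficit.
Ordinary Dyck paths are the case of slope one and a single value of $\asc$.

Section~1 defines the paths and a set of signed flows on which the symmetry
is visible. Section~2 studies moves on integer words. Section~3 cancels
closed sequences of moves down to flows, and Section~4 encodes both families
of paths by such sequences. The involution is built in Section~5. Section~6
treats unlabelled paths, repeated labels and changes of the line.

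Our starting point is the involution of Hawkes~\cite{HawkesA} on Dyck paths
with $\binom n2-\area-\dinv\le\min(\area,\dinv)$. Hawkes~\cite{HawkesB} has
since covered all ordinary Dyck paths. Baek, Hwang, La and Yang~\cite{BHLY}
gave another bijection, which also covers Dyck paths with zero valleys. Both
papers concern unlabelled paths of slope one, and both families are special
cases of ours. For other slopes, the combinatorial proofs we know of treat
paths with a small number of rows~\cite{GM14,LLL14,LP}.

The symmetry of our generating functions is known
algebraically~\cite{CM18,Mellit,BHMPS,BHMPSDelta}; the new result is the
involution. The lack of a combinatorial proof for general lines is noted by
Blasiak, Haiman, Morse, Pun and Seelinger in \cite[Section~1.3(iv)]{BHMPS},
and our construction owes its outline to them. The flows are the terms of a
Negu\c{t}-type constant term~\cite{Negut} of the kind used
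in~\cite{BHMPS,BHMPSDelta}. Lemmas~\ref{lem:telescope}, \ref{lem:wind}
and~\ref{lem:weight} are counterparts, for words, of the Cauchy identity, the
winding change and the dinv computation in \cite[Section~5]{BHMPS}. The moves
on words are a form of the affine Hecke algebra action behind LLT
polynomials~\cite{LT}. The last step, which transports an evident symmetry of
signed arrays back to paths, is also the last step of~\cite{HawkesB}. We use
none of the theorems of these papers in our proofs.

\section{Paths and flows}

\subsection{Definitions}

Write $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Fix $n\ge1$, an
irrational $p>0$ and $c\in[0,1)$. The \emph{height} of a lattice point
$(\xi,\eta)$ is $\eta-p\xi+c$, so distinct lattice points have distinct
heights. The height $h(u)$ of a step $u$ is that of its starting point.

\begin{definition}\label{def:path}
Let $l$ be the least integer for which $(l,n)$ has negative height. A
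\emph{path above the line} goes from $(0,0)$ to $(l,n)$ by unit north and
east steps, and all its vertices but the last have nonnegative height. Its
\emph{area} is the number of cells between it and the lowest such path $P_0$.
Its $\pdinv$ is the number of pairs of an east step $e$ and a later north
step $u$ that are met by a common line of slope $p$, that is,
\[
 h(e)-p-1<h(u)<h(e).
\]
\end{definition}

\begin{definition}\label{def:labelled}
A \emph{labelled path} is a path above the line with a bijection $w$ from its
north steps to $[n]$ that increases up each column. A pair $(u,u')$ of north
steps is an \emph{attack} if $0<h(u')-h(u)<1$. Put
\[
\begin{aligned}
 \dinv(P)&=\pdinv(P)-\#\{\text{attacks }(u,u'):w(u)\ge w(u')\},\\
 \asc(P)&=\{v\in[n-1]:h(w^{-1}(v))<h(w^{-1}(v+1))\}.
\end{aligned}
\]
Let $\mathcal L(p,c,n,D)$ be the set of labelled paths with $\asc(P)=D$.
\end{definition}

The last step of a path is always east. After deleting it and reflecting, we
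have the paths and statistics of~\cite{BHMPS}. As there, a rational slope is
handled by a small perturbation: $c=0$ and $p$ slightly less than $n/m$ give
the $(m,n)$-parking functions with their usual statistics. The set $\asc(P)$
is the inverse descent set of the labels read from highest to lowest.

For the second family, the \emph{level} of $(\xi,\eta)$ is $\eta-\xi$.

\begin{definition}[\cite{HRW}]\label{def:decorated}
Take a Dyck path of semilength $n+r$ whose $i$th north step starts at level
$a_i$. Give the north steps labels $w_i$, using $0$ exactly $r$ times and
each of $1,\ldots,n$ once, so that labels increase strictly up each column
and $w_1\ne0$. Choose a set $R$ of $k$ \emph{rises}, meaning indices $i$ with
$a_i=a_{i-1}+1$. The result is a \emph{decorated path} $P$, with
$\area(P)=\sum_{i\notin R}a_i$ and
\[
 \dinv(P)=\#\{i<j:a_i=a_j,\ w_i<w_j\}+\#\{i<j:a_i=a_j+1,\ w_i>w_j\}.
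\]
Order the north steps lexicographically by $(a_i,i)$, and let $\asc(P)$
consist of those $v\in[n-1]$ for which the step labelled $v$ is smaller than
the step labelled $v+1$. Let $\mathcal D(n,r,k,D)$ be the set of decorated
paths with $\asc(P)=D$. We assume $0\le k<n+r$.
\end{definition}

\subsection{Matchings}

A \emph{signed set} is a set of \emph{terms}, each with a sign and a Laurent
monomial weight, with finitely many terms of each weight. Sums are disjoint
unions and products are Cartesian products. A formula denotes the set of
terms in its expansion, \emph{with nothing collected}, and $1/(1-w)$ means
$1+w+w^2+\cdots$. A labelled or decorated path $P$ is a positive term of
weight $q^{\dinv(P)}t^{\area(P)}$.

\begin{definition}
A \emph{matching} $A\simeq B$ is a weight-preserving, sign-reversing
involution on $A-B$.
\end{definition}

Whenever we assert $A\simeq B$, the proof constructs the matching by the
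following rules, which are standard~\cite{GarsiaMilne,LoehrMendes,FK}.
\begin{enumerate}
\item A sign- and weight-preserving bijection is a matching, and pairing each
term with its copy gives $A-A\simeq0$. For example, pairing $-w\cdot w^j$
with $1\cdot w^{j+1}$ gives
\begin{equation}\label{eq:geom}
 (1-w)\cdot\frac1{1-w}\simeq1.
\end{equation}
\item Matchings can be added. A matching can be multiplied by a signed set,
on which it acts trivially.
\item Matchings $A\simeq B$ and $B\simeq C$ compose to $A\simeq C$. Start at
a term of $A$ or $C$ and apply the two involutions alternately until a term
outside $B$ is reached. This stops because the walk cannot repeat a term and
$B$ has finitely many terms of the given weight.
\end{enumerate}
Thus a computation that uses only the ring axioms and matchings already
constructed defines a matching. We never deduce a matching from an equality
of cardinalities. If a step can be made in several places, such as commuting
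two adjacent factors, we take the leftmost.

We also use matrices whose entries are signed sets, with finitely many terms
in each row and column. They are multiplied by the usual formula and matched
entry by entry. We say that $M$ and $M'$ \emph{commute} if $MM'\simeq M'M$.

\subsection{Flows}

Let $f$ be a finite signed set whose weights are Laurent monomials in
$x_1,\ldots,x_l$. The symbol $[x^\alpha]$ selects the terms in which $x$ has
exponent $\alpha$ and erases $x^\alpha$ from their weights. Let $\eps_i$ be
the $i$th unit vector.

\begin{definition}
The signed set of \emph{flows} on $f$ is
\[
 \F(f)=[x^0]\;f\prod_{i<j}\frac{1-x_i/x_j}{(1-qx_i/x_j)(1-tx_i/x_j)}
 \prod_{i+1<j}(1-qtx_i/x_j).
\]
\end{definition}

Concretely, a flow consists of a term $\pm x^\gamma$ of $f$ and, for each
$i<j$, numbers $\alpha_{ij},\beta_{ij}\in\N$ and
$\delta_{ij},\delta'_{ij}\in\{0,1\}$, such that $\delta'_{i,i+1}=0$ and
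\[
 \gamma+\sum_{i<j}(\alpha_{ij}+\beta_{ij}+\delta_{ij}+\delta'_{ij})
 (\eps_i-\eps_j)=0.
\]
Its signed weight is
$\pm\prod q^{\alpha_{ij}}t^{\beta_{ij}}(-1)^{\delta_{ij}}(-qt)^{\delta'_{ij}}$.
Taking the dot product of the equation with $(l,\ldots,1)$ shows that there
are finitely many flows.

\paragraph{The map $\swap$.}
Exchange $\alpha_{ij}$ with $\beta_{ij}$ for all $i<j$. This is a
sign-preserving involution of $\F(f)$ that interchanges the exponents of $q$
and $t$. Our task is therefore to match each family of paths with a set of
flows.

\section{Words}

\subsection{Local moves}

A \emph{word} is an element $a$ of $\Z^l$, and $|a|$ is the sum of its
letters. Matrices are indexed by words. We write $|a\rangle$ and $\langle a|$
for the unit column and row at $a$, and $s_i$ for the transposition
$(i,i+1)$.

\begin{definition}
The matrices $T_i$ and $T_i^{-1}$, for $1\le i<l$, act on the letters in
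positions $i$ and $i+1$ by
\[
\begin{aligned}
 T_i|u,v\rangle&=\begin{cases}|v,u\rangle,&u\ge v,\\
   q|v,u\rangle+(1-q)|u,v\rangle,&u<v,\end{cases}\\
 T_i^{-1}|u,v\rangle&=\begin{cases}|v,u\rangle,&u\le v,\\
   q^{-1}|v,u\rangle+(1-q^{-1})|u,v\rangle,&u>v.\end{cases}
\end{aligned}
\]
Put $\pi|a\rangle=|a_l+1,a_1,\ldots,a_{l-1}\rangle$ and, for $i\in[l]$,
\[
 X_i=q^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}\,\pi\,T_{l-1}\cdots T_i .
\]
The inverse of such a product means the product of the inverses in reverse
order. Write $X^\gamma=X_1^{\gamma_1}\cdots X_l^{\gamma_l}$, and form $f(X)$
by substituting $X^\gamma$ for $x^\gamma$ in each term of $f$.
\end{definition}

Reading $T_i$ by rows gives
\begin{equation}\label{eq:row}
 \langle v,u|T_i=q\langle u,v|\quad(v>u),\qquad
 \langle u,u|T_i=\langle u,u|.
\end{equation}
Term by term, we have $\pi T_i^{\pm1}=T_{i+1}^{\pm1}\pi$ for $i\le l-2$,
$\pi^2T_{l-1}=T_1\pi^2$, and $T_iT_j=T_jT_i$ for $|i-j|\ge2$.

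\begin{lemma}\label{lem:hecke}
We have $T_iT_i^{-1}\simeq1\simeq T_i^{-1}T_i$ and
\[
 qT_i^{-1}\simeq T_i-1+q,\qquad T_i^2\simeq(1-q)T_i+q,\qquad
 T_iT_{i+1}T_i\simeq T_{i+1}T_iT_{i+1}.
\]
\end{lemma}

\begin{proof}
For the first three matchings, expand on two letters; in each entry there is
exactly one way to pair the terms. For instance, when $u<v$,
\[
 T_i^{-1}T_i|u,v\rangle=|u,v\rangle+(q-1+1-q)|v,u\rangle .
\]
Multiplying the third by $T_i$ gives the fourth. For the last, put
$\Delta=T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1}$. If $a_i\ge a_{i+1}\ge a_{i+2}$,
both products just reverse these letters, so $\Delta|a\rangle\simeq0$. Every
other unit column is obtained from such an $|a\rangle$ by applying $T_i$ and
$T_{i+1}$. The fourth matching gives
\[
 \Delta T_i\simeq(1-q-T_{i+1})\Delta,\qquad
 \Delta T_{i+1}\simeq(1-q-T_i)\Delta,
\]
so $\Delta\simeq0$ on these columns as well.
\end{proof}

\begin{lemma}\label{lem:X}
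The $X_i$ commute with one another, $T_j$ commutes with $X_i$ for
$j\ne i-1,i$, and
\begin{gather}
 T_iX_{i+1}T_i\simeq qX_i,\label{eq:TXT}\\
 T_iX_i\simeq X_{i+1}T_i+(1-q)X_i,\qquad
 T_iX_{i+1}\simeq X_iT_i-(1-q)X_i.\label{eq:push}
\end{gather}
Moreover, $T_i$ commutes with $X^\gamma+X^{s_i\gamma}$ for every $\gamma$,
and with $X^\gamma$ when $\gamma_i=\gamma_{i+1}$.
\end{lemma}

\begin{proof}
The definition gives \eqref{eq:TXT}, and \eqref{eq:push} follows using
$qT_i^{-1}\simeq T_i-1+q$. The braid matching gives
\begin{equation}\label{eq:slide}
\begin{aligned}
 (T_{l-1}\cdots T_i)T_j&\simeq T_{j-1}(T_{l-1}\cdots T_i)&&(j>i),\\
 (T_1\cdots T_{i-1})T_j&\simeq T_{j+1}(T_1\cdots T_{i-1})&&(j<i-1).
\end{aligned}
\end{equation}
Since passing $\pi$ raises the index by one, $T_j$ commutes with $X_i$ in
both cases.

Put $Y=\pi T_{l-1}\cdots T_2$, so that $X_1=YT_1$, $X_2=qT_1^{-1}Y$ and
$Y^2=\pi^2(T_{l-2}\cdots T_1)(T_{l-1}\cdots T_2)$. By \eqref{eq:slide},
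\[
 Y^2T_1\simeq\pi^2(T_{l-1}\cdots T_1)(T_{l-1}\cdots T_2)=T_1Y^2 .
\]
Hence $X_1$ commutes with $X_2$. Repeated use of
$X_{i+1}\simeq qT_i^{-1}X_iT_i^{-1}$ shows first that $X_1$ commutes with
each $X_j$, and then that $X_i$ commutes with $X_j$ for $i<j$.

By \eqref{eq:push}, $T_i$ commutes with $X_i+X_{i+1}$. It commutes with
$X_iX_{i+1}$ because
$T_iX_{i+1}X_i\simeq qX_iT_i^{-1}X_i\simeq X_iX_{i+1}T_i$. It therefore
commutes with $S_j=X_i^j+X_{i+1}^j$ for $j\ge0$, by induction from
$S_{j+1}\simeq S_1S_j-X_iX_{i+1}S_{j-1}$. Multiplying by powers of
$X_iX_{i+1}$ and of the remaining $X$'s gives the last statement.
\end{proof}

\begin{lemma}\label{lem:span}
If $\gamma$ is weakly decreasing, then
$X^\gamma|0\rangle\simeq q^{\sum(i-1)\gamma_i}|\gamma\rangle$. For every
$a\in\N^l$, the column $|a\rangle$ is matched with a finite sum of columns
$\pm q^jX^\gamma|0\rangle$ with $\gamma\in\N^l$ and $|\gamma|=|a|$.
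\end{lemma}

\begin{proof}
Suppose that $a$ and $a+\eps_i$ are both weakly decreasing. Then every factor
$T_j^{\pm1}$ of $X_i$ acts as a plain exchange, and
\begin{equation}\label{eq:dominant}
 X_i|a\rangle=q^{i-1}|a+\eps_i\rangle .
\end{equation}
Any weakly decreasing word is reached from $0$ by such steps and their
inverses, which proves the first statement.

If $a_i<a_{i+1}$, then $|a\rangle=T_i|s_ia\rangle$. So $|a\rangle$ is a
product of $T$'s applied to $|\gamma\rangle$, where $\gamma$ is the
decreasing rearrangement of $a$. Replace $|\gamma\rangle$ using the first
statement. Then move each $T_i$ to the right by Lemma~\ref{lem:X}, until it
is absorbed by $T_i|0\rangle=|0\rangle$. By \eqref{eq:push}, this preserves
the degree and creates no negative exponent.
\end{proof}

\subsection{Raises and drops}

The \emph{site} of the $i$th letter of $a$ is $(a_i,i)$, and sites are
ordered lexicographically. One letter is \emph{above} another if its site is
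larger. Let $\rk_i(a)$ be the number of letters above the $i$th.

\begin{definition}
A \emph{raise} is a move $a\to a+\eps_i$, of weight $q^{\rk_i(a)}$. A
\emph{drop} is a move $a\to a-\eps_i$, of weight $q^{-\rk_i(a)}$. The site of
either move is $(a_i,i)$. For $D\subseteq[n-1]$, the entry
$\langle a'|U_{n,D}|a\rangle$ consists of the sequences of $n$ raises from
$a$ to $a'$ whose sequence of sites has ascent set $D$. The entry
$\langle a'|L_k|a\rangle$ consists of the sequences of $k$ drops from $a$ to
$a'$ with decreasing sites. All these terms are positive, and weights
multiply along a sequence.
\end{definition}

Let $e_j$ be the elementary symmetric polynomial in $x_1,\ldots,x_l$. Put
$\rho_{0,\varnothing}=1$ and
\[
 \rho_{n,D}=\sum_{D'\subseteq D}(-1)^{|D\setminus D'|}
 e_{\mu_1}e_{\mu_2}\cdots,
\]
where $\mu$ is the composition of $n$ whose proper partial sums form $D'$.
Let $\bar\rho_k$ be $\rho_{k,[k-1]}$ with every variable inverted.

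\begin{lemma}\label{lem:raise}
We have $U_{n,D}\simeq\rho_{n,D}(X)$, $L_k\simeq\bar\rho_k(X)$ and
$q^{\binom l2}\pi^l\simeq X_1\cdots X_l$. All these matrices commute with
each $T_i$.
\end{lemma}

\begin{proof}
Put $V_j=U_{j,\varnothing}$. Raises with decreasing sites move distinct
letters, and none of them changes the rank of a letter moved later. Hence
\[
 V_j|a\rangle=\sum_{|I|=j}q^{\sum_{i\in I}\rk_i(a)}
 \Bigl|a+\sum_{i\in I}\eps_i\Bigr\rangle .
\]
The move $\pi$ preserves the relative order of the sites of the letters, so
it commutes with $V_j$. To see that $T_i$ does too, consider three cases.
\begin{itemize}
\item If $a_i>a_{i+1}$, exchanging these letters preserves the rank of every
letter, and $T_i$ acts as a plain exchange on each word in $V_j|a\rangle$. So
$T_iV_j|a\rangle=V_jT_i|a\rangle$.
\item If $a_i=a_{i+1}=u$, then $T_i$ fixes $|a\rangle$ and the terms that
raise both or neither of these letters. The other terms come in pairs
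proportional to $q|u+1,u\rangle+|u,u+1\rangle$. Applying $T_i$ returns this
sum after one cancellation.
\item If $a_i<a_{i+1}$, put $a'=s_ia$. The first case and
$T_i^2\simeq(1-q)T_i+q$ give
$T_iV_j|a\rangle=T_i^2V_j|a'\rangle\simeq V_jT_i^2|a'\rangle=V_jT_i|a\rangle$.
\end{itemize}
Thus $V_j$ commutes with all $T_i$ and $X_i^{\pm1}$, and by
Lemma~\ref{lem:X} so does $e_j(X)$. By \eqref{eq:dominant}, the two are
matched on the column $|l-1,\ldots,1,0\rangle$. By the proof of
Lemma~\ref{lem:span}, every unit column is matched with this one multiplied
by $T$'s, $X^{\pm1}$'s and a power of $q$. Therefore $V_j\simeq e_j(X)$. The
case $j=l$ is the third matching of the lemma.

It follows that $\rho_{n,D}(X)$ is matched with the matrix whose terms are
pairs of a set $D'\subseteq D$ and a sequence of $n$ raises with ascent set
$A\subseteq D'$, signed by $(-1)^{|D\setminus D'|}$. When $A\ne D$, toggle
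the membership in $D'$ of the least element of $D\setminus A$. The unpaired
terms form $U_{n,D}$.

Finally,
$e_j(X_1^{-1},\ldots,X_l^{-1})\simeq q^{-\binom l2}\pi^{-l}V_{l-j}$. Since
the ranks sum to $\binom l2$, the right side lowers a set $I$ of $j$ letters
with weight $q^{-\sum_{i\in I}\rk_i(a)}$. Its terms are thus the sequences of
$j$ drops with increasing sites. The same toggle, with descents in place of
ascents, gives $L_k\simeq\bar\rho_k(X)$.
\end{proof}

\section{Cancellation}

\subsection{Straightening}

Put $\Omega(x)=\prod_{i<j}(1-x_i/x_j)/(1-qx_i/x_j)$. The recursion in the
next proof is the Hall--Littlewood straightening rule
\cite[Section~III.2]{Macdonald}.

\begin{lemma}\label{lem:straighten}
For every $\gamma\in\Z^l$, we have
$\langle0|X^\gamma|0\rangle\simeq[x^0]\,x^\gamma\Omega(x)$.
\end{lemma}

\begin{proof}
Let $G(f)$ stand for either $\langle0|f(X)|0\rangle$ or $[x^0]f\Omega$. Let
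$g$ be $x^\delta+x^{s_i\delta}$, or $x^\delta$ with $\delta_i=\delta_{i+1}$.
We claim that
\begin{equation}\label{eq:straighten}
 G(gx_{i+1})\simeq q\,G(gx_i).
\end{equation}
For the first meaning of $G$, Lemma~\ref{lem:X} gives
\[
 \langle0|g(X)X_{i+1}|0\rangle=\langle0|T_i\,g(X)X_{i+1}T_i|0\rangle
 \simeq q\langle0|g(X)X_i|0\rangle .
\]
For the second, \eqref{eq:geom} gives
$g\cdot(x_{i+1}-qx_i)\Omega\simeq g\cdot(x_{i+1}-x_i)\Omega'$, where
$\Omega'$ omits the factor indexed by $(i,i+1)$. Exchanging the indices $i$
and $i+1$ permutes the terms of $g$ and the factors of $\Omega'$, and it
pairs $x_{i+1}$ with $-x_i$. This is a sign-reversing involution on the terms
of exponent zero, which proves the claim.

If $\gamma$ is not weakly decreasing, let $(\gamma_i,\gamma_{i+1})=(u,v)$ be
its first ascent, and take $\delta=\gamma-\eps_{i+1}$. Showing only these two
exponents, \eqref{eq:straighten} gives $G(u,v)\simeq q\,G(v,u)$ if $v=u+1$,
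and otherwise
\[
 G(u,v)\simeq q\,G(v,u)+q\,G(u+1,v-1)-G(v-1,u+1).
\]
Each exponent vector on the right has a smaller sum of squares than $\gamma$,
or the same sum of squares and fewer increasing pairs. The rule is the same
for both meanings of $G$, so by induction we may assume that $\gamma$ is
weakly decreasing.

If $\gamma=0$, each side is the single term $1$. Otherwise the left side is
matched with $0$ by Lemma~\ref{lem:span}, and either $|\gamma|\ne0$ or
$\gamma_1>0$. The right side is then empty, because every term of $\Omega$
has total degree zero and a nonnegative power of $x_1$.
\end{proof}

\subsection{Telescoping}

From now on, $m=l-1$ in Sections~3 and~4. We use the same symbols for the
matrices on words of length $m$ and of length $l$. Define finite signed sets
$K_{\alpha\beta}$, for $\alpha,\beta\in\N^m$ with $|\alpha|=|\beta|$, by
\[
 K(x,y)=\frac{\prod_{1\le i<j\le m}(1-qx_i/y_j)}
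 {\prod_{1\le i\le j\le m}(1-x_i/y_j)}
 =\sum_{\alpha,\beta}K_{\alpha\beta}\,x^\alpha y^{-\beta}.
\]

\begin{lemma}\label{lem:telescope}
For $a\in\N^m$ with $|a|=d$,
\[
 |a\rangle\simeq\sum_{|\alpha|=|\beta|=d}K_{\alpha\beta}\,
 X^\alpha|0\rangle\langle0|X^{-\beta}|a\rangle .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, we may replace $|a\rangle$ on both sides by
$X^\gamma|0\rangle$, where $\gamma\in\N^m$ and $|\gamma|=d$. By
Lemma~\ref{lem:straighten}, the coefficient of $X^\alpha|0\rangle$ on the
right is then matched with $[x^\alpha y^0]\,y^\gamma\Omega(y)K(x,y)$. So it
suffices to show that
\[
 [y^0]\,y^\gamma\Omega(y)K(x,y)\simeq x^\gamma .
\]
Each series here is in the ratio of an earlier to a later variable of the
list $x_1,\ldots,x_m,y_1,\ldots,y_m$, so every weight occurs finitely often.

The only factor containing negative powers of $y_1$ is $1/(1-x_1/y_1)$.
Selecting the exponent zero of $y_1$ therefore amounts to deleting this
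factor and writing $x_1$ for $y_1$ in the others. The factors involving $x_1$
become
\[
 x_1^{\gamma_1}\prod_{j>1}\frac{1-x_1/y_j}{1-qx_1/y_j}\cdot
 \frac{1-qx_1/y_j}{1-x_1/y_j},
\]
which \eqref{eq:geom} matches with $x_1^{\gamma_1}$. What remains is the
original expression on the indices $2,\ldots,m$, and we repeat.
\end{proof}

\subsection{Closed walks}

For a matrix $M$ indexed by $\N^m$, put
$\tr(M)=\sum_{a\in\N^m}t^{|a|}\langle a|M|a\rangle$. A product $B$ of
matrices $T_i^{\pm1}$ only permutes letters. Moving the starting point of a
closed walk therefore gives
\begin{equation}\label{eq:cyclic}
 \tr(B^{-1}MB)=\tr(MBB^{-1})\simeq\tr(M).
\end{equation}
For an integer $\kappa\le0$ and $f$ as in Section~1.3, define
$M_{\kappa,f}$ by
\[
 \langle a'|M_{\kappa,f}|a\rangle=\langle\kappa,a'|f(X)|a,0\rangle
 \qquad(a,a'\in\N^m).
\]

\begin{lemma}\label{lem:boundary}
Let $a\in\N^m$, $j\in[m]$ and $\kappa\le0$. Then $X_j|a\rangle$ and
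$\langle a|X_j^{-1}$ involve only words in $\N^m$, and the following hold
term by term.
\begin{enumerate}
\item[(a)] $X_j|a,0\rangle$ is $X_j|a\rangle$ with $0$ appended to each word.
\item[(b)] $\langle\kappa,a|X_{j+1}^{-1}$ is $\langle a|X_j^{-1}$ with
$\kappa$ prepended to each word.
\item[(c)] $\langle\kappa,0,\ldots,0|=q^{\kappa m}\langle0|X_1^{-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $\pi$ acting on columns nor $\pi^{-1}$ acting on rows lowers a
letter, which gives the first claim. For every $a\in\N^m$, the definitions
and \eqref{eq:row} give
\[
\begin{aligned}
 \pi T_{l-1}|a,0\rangle&=|a_m+1,a_1,\ldots,a_{m-1},0\rangle,\\
 \langle\kappa,a|\pi^{-1}T_1&=q\,\langle\kappa,a_m+1,a_1,\ldots,a_{m-1}|.
\end{aligned}
\]
The first line proves (a). The second proves (b), because
\[
 X_{j+1}^{-1}=q^{-j}\,T_{j+1}^{-1}\cdots T_{l-1}^{-1}\,(\pi^{-1}T_1)\,
 T_2\cdots T_j .
\]
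For (c), iterate
$\langle\kappa,0,\ldots,0|X_1=\langle0,\ldots,0,\kappa-1|T_{l-1}\cdots T_1
=q^m\langle\kappa-1,0,\ldots,0|$.
\end{proof}

\begin{proposition}\label{prop:trace}
We have $\tr(M_{\kappa,f})\simeq q^{\kappa m}\F(x_1^{-\kappa}f)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:telescope} to the column $|a\rangle$ in each summand of
the trace, and sum over $a$. Then apply Lemmas~\ref{lem:boundary}
and~\ref{lem:straighten}. This gives
\[
\begin{aligned}
 \tr(M_{\kappa,f})
 &\simeq\sum_{\alpha,\beta}t^{|\alpha|}K_{\alpha\beta}
   \langle0|X^{-\beta}M_{\kappa,f}X^\alpha|0\rangle\\
 &=q^{\kappa m}\sum_{\alpha,\beta}t^{|\alpha|}K_{\alpha\beta}
   \langle0|X_1^{-\kappa}X^{-(0,\beta)}f(X)X^{(\alpha,0)}|0\rangle\\
 &\simeq q^{\kappa m}\,[x^0]\;x_1^{-\kappa}f\,\Omega(x)\,
   K\bigl((tx_1,\ldots,tx_m),(x_2,\ldots,x_l)\bigr).
\end{aligned}
\]
Each sum is finite for a fixed power of $t$. The last factor is
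$\prod_{i+1<j}(1-qtx_i/x_j)\big/\prod_{i<j}(1-tx_i/x_j)$, as the definition
of $\F$ requires.
\end{proof}

\section{Reduction to flows}

\subsection{Sorting}

For a permutation $\sigma$, let $B(\sigma)=T_{i_1}^{-1}\cdots T_{i_j}^{-1}$,
where $s_{i_1}\cdots s_{i_j}$ is its lexicographically first reduced word.
Any other reduced word is joined to this one by braid and commutation moves.
Following the first shortest such sequence matches the two products, by
Lemma~\ref{lem:hecke}. So $B(\sigma\sigma')\simeq B(\sigma)B(\sigma')$ when
lengths add. We regard $\tau\in S_m$ as fixing $l$, and define
$\tau^+\in S_l$ by $\tau^+(1)=1$ and $\tau^+(i+1)=\tau(i)+1$.

\begin{lemma}\label{lem:ends}
Let $\tau\in S_m$, $a\in\N^m$ and $\kappa\le0$. Write $a^{j,\kappa}$ for $a$
with $\kappa$ inserted in position $j$. Then
\[
\begin{aligned}
 B(\tau s_{l-1}\cdots s_j)|a^{j,0}\rangle&\simeq B(\tau)|a,0\rangle,\\
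 \langle a^{j,\kappa}|B(\tau^+s_1\cdots s_{j-1})^{-1}
 &\simeq q^{\#\{i<j\,:\,a_i>\kappa\}}\langle\kappa,a|B(\tau^+)^{-1}.
\end{aligned}
\]
\end{lemma}

\begin{proof}
Lengths add in both products. In the first line,
$T_{l-1}^{-1}\cdots T_j^{-1}$ carries the inserted $0$ to the right end by
plain exchanges. In the second, $T_{j-1}\cdots T_1$ carries $\kappa$ to the
left end by \eqref{eq:row}.
\end{proof}

Suppose that the entries of $z\in\mathbb R^l$ have distinct fractional parts.
Let $\sigma_z(j)$ be the index of the entry with the $j$th smallest
fractional part. Put $B_z=B(\sigma_z)$ and
\[
 \hat z=(\lfloor z_{\sigma_z(1)}\rfloor,\ldots,
 \lfloor z_{\sigma_z(l)}\rfloor).
\]
One letter of $\hat z$ is above another exactly when the corresponding entry
of $z$ is larger.

\begin{lemma}\label{lem:wind}
Let $z'=z+(p,\ldots,p)$ and $\beta=\lfloor z'\rfloor-\lfloor z\rfloor$. Then
\[
 \langle\hat z'|B_{z'}^{-1}\simeq
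 q^{\sum(i-1)\beta_i}\langle\hat z|B_z^{-1}X^{-\beta}.
\]
\end{lemma}

\begin{proof}
Increase all entries of $z$ at the same speed. The word and the permutation
change only when an entry reaches an integer, and entries do so one at a
time. It is therefore enough to treat a translation in which this happens
once. The entry concerned has index $i=\sigma_z(l)$, so $\beta=\eps_i$ and
$\langle\hat z'|=\langle\hat z|\pi^{-1}$. For some $\tau\in S_m$ we have
$\sigma_z=s_i\cdots s_{l-1}\tau$ and $\sigma_{z'}=s_{i-1}\cdots s_1\tau^+$,
with lengths adding. Hence
\[
 X_iB_z\simeq q^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}\pi B(\tau)
 \simeq q^{i-1}B_{z'}\pi .
\]
Multiplying by inverses gives
$\pi^{-1}B_{z'}^{-1}\simeq q^{i-1}B_z^{-1}X_i^{-1}$, as required.
\end{proof}

\subsection{Paths above a line}

Let $l$ be as in Definition~\ref{def:path}. Number the columns from the
right, so that column $i$ is the line $\xi=l-i$. For a path $P$, let $z_i$ be
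the height of its lowest vertex in column $i$. The fractional parts
$\phi_0,\ldots,\phi_l$ of $z_0,\ldots,z_l$ are distinct. They do not depend
on $P$, and neither do $z_0<0$ and $z_l=c$. The remaining heights are
$z_i=a_i+\phi_i$ for some $a\in\N^m$, and $\area(P)=|a|$. The path $P_0$ has
$a=0$. Let $b_i$ be the number of north steps of $P_0$ in column $i$, and put
\[
 \kappa=\lfloor z_0\rfloor,\qquad
 \nu=\#\{i\in[m]:\phi_i<\phi_0\},\qquad
 C=\sum_{i=1}^l(i-1)b_i+\kappa m+\nu .
\]

For arbitrary $a\in\N^m$, define the $z_i$ by the same formulas and set
\[
 z=(z_1,\ldots,z_l),\qquad z^-=(z_0,\ldots,z_m),\qquad
 z^+=z^-+(p,\ldots,p).
\]
Column $i$ of a path climbs from height $z_i$ to height $z_i^+=z_{i-1}+p$.
Given a labelled path, make its north steps in the order of their labels, each
one raising the letter that belongs to its column. This identifies the
elements of $\mathcal L(p,c,n,D)$ having the given $a$ with the terms of
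$\langle\hat z^+|U_{n,D}|\hat z\rangle$. Both sets are empty if some
$z_i^+<z_i$.

\begin{lemma}\label{lem:weight}
The term corresponding to $P$ has weight $q^{\dinv(P)+C}$.
\end{lemma}

\begin{proof}
Let its weight be $q^W$. Take a north step $u$ and a column $j\in[l]$ not
containing it. If $h(u)<z_j$, the letter of column $j$ is above the raised
letter when $u$ is made, and if $h(u)>z_j^+$ it is not. Otherwise column $j$
has a unique step $u'$ for which $(u',u)$ is an attack, and its letter is
above exactly when $w(u')<w(u)$.

Let $A$ count all pairs of a north step $u$ and an east step $e$ with
$h(u)<h(e)$. The east steps have heights $z_1^+,\ldots,z_l^+$, and $n$ of the
pairs start in a common column. Thus
\[
 W+\#\{\text{attacks }(u',u):w(u')>w(u)\}=A-n .
\]
So $W-\dinv(P)=H-n$, where $H=A-\pdinv(P)$. The number $H$ counts the pairs
$(u,e)$ in which either $u$ precedes $e$ and starts lower than $e$ starts, or
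$u$ follows $e$ and ends lower than $e$ ends.

We show that $H$ is independent of the path. Replace a corner $NE$ starting
at height $y$ by $EN$, where $y-p\ge0$. The pair formed by these two steps is
lost. An earlier step gains a pair if it crosses height $y+1$ downward, loses
one if it crosses upward, and is otherwise unaffected. The earlier part of
the path begins and ends below $y+1$, so these changes sum to $0$. The same
rule holds for later steps with height $y-p$. The later part begins above
$y-p$ and ends below it, so these changes sum to $1$. Hence $H$ is unchanged,
and such replacements lead from any path to $P_0$.

On $P_0$, each north step has height in $[0,p)$, and each east step but the
last has height in $[p,p+1)$. Therefore $\pdinv(P_0)=\sum(l-i)b_i$, and the
only pairs not counted by $A$ consist of the last east step and a north step
of height greater than $z_0+p$. Column $1$ has no such north step. For
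$i\in[m]$, the north steps of column $i+1$ have as heights the nonnegative
numbers among $\phi_i+p-1,\phi_i+p-2,\ldots$. Since $z_0+p\ge0$, exactly
$\lfloor\phi_i-z_0\rfloor$ of them exceed $z_0+p$. These counts sum to
$-\kappa m-\nu$. Thus $A=nl+\kappa m+\nu$, and $\sum b_i=n$ gives $H-n=C$.
\end{proof}

\begin{proposition}\label{prop:line}
We have $\mathcal L(p,c,n,D)\simeq\F(x^{-b}\rho_{n,D})$.
\end{proposition}

\begin{proof}
The vector $\beta=\lfloor z^+\rfloor-\lfloor z^-\rfloor$ does not depend on
$a$, and taking $a=0$ shows that $b=\beta+\kappa\eps_1$. Put
$f=x^{-\beta}\rho_{n,D}$. Since $B_{z^+}=B_z$, Lemmas~\ref{lem:raise}
and~\ref{lem:wind} give
\[
 \langle\hat z^+|U_{n,D}|\hat z\rangle
 \simeq\langle\hat z^+|B_{z^+}^{-1}\rho_{n,D}(X)B_z|\hat z\rangle
 \simeq q^{\sum(i-1)b_i}
 \langle\hat z^-|B_{z^-}^{-1}f(X)B_z|\hat z\rangle .
\]
Let $y=(z_1,\ldots,z_m)$ and $\tau=\sigma_y$. For some $j$,
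\[
 \hat z=\hat y^{\,j,0},\quad \sigma_z=\tau s_{l-1}\cdots s_j,\qquad
 \hat z^-=\hat y^{\,\nu+1,\kappa},\quad \sigma_{z^-}=\tau^+s_1\cdots s_\nu .
\]
Every letter of $\hat y$ exceeds $\kappa$, so Lemma~\ref{lem:ends} gives
\[
 \langle\hat z^+|U_{n,D}|\hat z\rangle\simeq
 q^{C-\kappa m}\langle\hat y|B(\tau)^{-1}M_{\kappa,f}B(\tau)|\hat y\rangle .
\]
The permutation $\tau$ does not depend on $a$, and $\hat y$ is a fixed
rearrangement of $a$. Multiply by $q^{-C}t^{|a|}$ and sum over $a$. By
Lemma~\ref{lem:weight}, \eqref{eq:cyclic} and Proposition~\ref{prop:trace},
\[
 \mathcal L(p,c,n,D)\simeq q^{-\kappa m}\tr(M_{\kappa,f})
 \simeq\F(x_1^{-\kappa}f)=\F(x^{-b}\rho_{n,D}).\qedhere
\]
\end{proof}

\subsection{Decorated paths}

Now put $l=n+r-k$. As in~\cite{HRW}, we move the decorations to east steps.
At each positive level, the vertices of type $NN$ and of type $EE$ alternate
along a Dyck path, beginning with $NN$ and ending with $EE$. A rise $i$
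starts at an $NN$ vertex of level $a_i$. If it is decorated, \emph{mark} the
east step ending at the next $EE$ vertex of that level. Choices of $R$ then
correspond to choices of $k$ east steps, each followed by an east step. The
starting levels of the north steps and the ending levels of the east steps
form the same multiset. So the area is the sum of the ending levels of the
unmarked east steps.

Cut the path after each unmarked east step. This gives $l$ \emph{blocks},
numbered from the left. Each consists of some north steps, then some marked
steps, then one unmarked step. Write their starting levels as
$(\lambda_1,\ldots,\lambda_l)=(0,a)$, where $a$ now denotes a word in $\N^m$.
Their ending levels are $(a,0)$, and the area is $|a|$.

Starting from the word $(0,a)$, let the steps of block $j$ move the $j$th
letter, in the following order.
\begin{enumerate}
\item Make the north steps labelled $0$, as raises with decreasing sites.
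None of them lies in block $1$.
\item Make the north steps labelled $1,\ldots,n$, as raises in that order.
\item Make the marked steps, as drops with decreasing sites.
\end{enumerate}
The final word is $(a,0)+(1,\ldots,1)$. Conversely, each such sequence of
moves comes from exactly one decorated path. The sites of the raises are
ordered as the north steps are in Definition~\ref{def:decorated}. During the
first stage the initial letter $0$ is above no other letter. Hence the
elements of $\mathcal D(n,r,k,D)$ having the given $a$ are the terms of
\begin{equation}\label{eq:blocks}
 \sum_{a'\in\N^m}\langle a,0|\pi^{-l}L_kU_{n,D}|0,a'\rangle\,
 \langle a'|U_{r,\varnothing}|a\rangle .
\end{equation}
Let $\pos(a)$ be the number of positive letters of $a$.

\begin{lemma}\label{lem:weight2}
The term corresponding to $P$ has weight $q^{\dinv(P)+\binom l2+\pos(a)}$.
\end{lemma}

\begin{proof}
When a north step $u$ is made, the letter of another block $j$ can be above
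the raised letter in two ways. Either its initial site $(\lambda_j,j)$ was
already larger than that of $u$, or it has passed the site of $u$ by an
earlier raise $u'$. The second case occurs exactly when $u'$ has a smaller
label than $u$ and is either at the same level in an earlier block, or one
level lower in a later block. Two zero labels do not count, because they are
made in decreasing order of site. So the second case contributes $\dinv(P)$.

The first case contributes nothing for $j=1$. For $j\ge2$ it counts the north
steps that start below level $\lambda_j$, or at that level and before block
$j$. Upward and downward crossings balance, so this is also the number of
east steps that
\begin{equation}\label{eq:condition}
 \text{end below level $\lambda_j$, or end at level $\lambda_j$ and precede
 block $j$.}
\end{equation}

The drops have decreasing sites, so a letter that is above a dropped letter
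has reached its final value. Consider a marked step in block $i$ ending at
level $y$, and note that $y\ge1$. Its site is $(y+1,i)$. The last letter,
whose final value is $1$, is not above it. For $2\le j\le l$, letter $j-1$ is
above it exactly when $(\lambda_j,j-1)>(y,i)$. This is condition
\eqref{eq:condition}, because the marked steps of block $j-1$ end above level
$\lambda_j$.

The exponent of $q$ therefore exceeds $\dinv(P)$ by the number of pairs of an
index $j\ge2$ and an \emph{unmarked} step satisfying \eqref{eq:condition}.
The last step of the path lies in $\pos(a)$ such pairs. The others give the
pairs $j',j\in\{2,\ldots,l\}$ with $(\lambda_{j'},j')\le(\lambda_j,j)$, of
which there are $\binom l2$.
\end{proof}

\begin{proposition}\label{prop:delta}
Put $f=(x_1\cdots x_l)^{-1}\bar\rho_k\,\rho_{n,D}$. Then
\[
 \mathcal D(n,r,k,D)\simeq\F\bigl(f\cdot e_r(x_1,\ldots,x_m)\bigr).
\]
\end{proposition}

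\begin{proof}
By Lemma~\ref{lem:raise}, $q^{-\binom l2}\pi^{-l}L_kU_{n,D}\simeq f(X)$, and
this matrix commutes with $B(\sigma)$ for every $\sigma$. Let $\sigma$ and
$\tau$ be the longest elements of $S_l$ and $S_m$. Then
$\sigma=\tau s_{l-1}\cdots s_1=\tau^+s_1\cdots s_{l-1}$, so
Lemma~\ref{lem:ends} gives
\[
\begin{aligned}
 \langle a,0|f(X)|0,a'\rangle
 &\simeq\langle a,0|B(\sigma)^{-1}f(X)B(\sigma)|0,a'\rangle\\
 &\simeq q^{\pos(a)}\langle a|B(\tau)^{-1}M_{0,f}B(\tau)|a'\rangle .
\end{aligned}
\]
Multiply \eqref{eq:blocks} by $q^{-\binom l2-\pos(a)}t^{|a|}$ and sum over
$a$. The matrix $U_{r,\varnothing}\simeq e_r(X)$ commutes with $B(\tau)$, so
Lemma~\ref{lem:weight2} and \eqref{eq:cyclic} give
\[
 \mathcal D(n,r,k,D)\simeq\tr\bigl(M_{0,f}\,e_r(X)\bigr).
\]
By Lemma~\ref{lem:boundary}(a), $M_{0,f}\,e_r(X)\simeq M_{0,f'}$ for
$f'=f\cdot e_r(x_1,\ldots,x_m)$. Now apply Proposition~\ref{prop:trace}.
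\end{proof}

\section{The involution}

Let $\mathcal P$ be $\mathcal L(p,c,n,D)$ or $\mathcal D(n,r,k,D)$.
Proposition~\ref{prop:line} or~\ref{prop:delta} supplies a set of flows $\F$
and an involution $\iota$ of $\mathcal P\sqcup\F$. All paths are positive, so
$\iota$ pairs each path with a positive flow of the same weight. It pairs
each remaining flow with a flow of the same weight and opposite sign.

\paragraph{The map $\Phi$.}
Starting at $P\in\mathcal P$, apply $\iota,\swap,\iota,\swap,\ldots$ until an
application of $\iota$ produces a path. This path is $\Phi(P)$.

\begin{theorem}\label{thm:main}
The map $\Phi$ is an involution on the labelled paths above any line, and on
the decorated paths with any given $n$, $r$ and $k$. It interchanges area and
dinv and preserves $\asc$.
\end{theorem}

\begin{proof}
Form the finite graph on $\mathcal P\sqcup\F$ whose edges are given by
$\iota$ and $\swap$, with a loop at each fixed point of $\swap$. A flow meets
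one edge of each kind, and an element of $\mathcal P$ meets only an
$\iota$-edge. The component of $P$ is therefore a chain that ends either at
another element of $\mathcal P$ or at a loop. In the first case $\Phi$
exchanges the two ends. In the second, the walk turns at the loop and comes
back to $P$. So $\Phi$ is an involution of $\mathcal P$, and in particular it
preserves $\asc$.

The first flow of the walk is positive. Since $\swap$ preserves the sign of a
flow and $\iota$ reverses it, the flow reached by the $j$th use of $\swap$
has sign $(-1)^{j-1}$. The last flow is positive, so $\swap$ is used an odd
number of times. Each use interchanges the exponents of $q$ and $t$, while
$\iota$ preserves them.
\end{proof}

\begin{example}
Take $\mathcal D(2,0,0,\{1\})$, whose two paths have weights $q$ and $t$.
Here $l=2$ and
\[
 f=(x_1x_2)^{-1}(e_1^2-e_2)=x_1/x_2+1+1+x_2/x_1-1 .
\]
The term $x_1/x_2$ carries no flow. The three constant terms carry flows of
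signed weights $1,1,-1$, and $x_2/x_1$ carries flows of signed weights
$q,t,-1$. The map $\iota$ cancels the four flows of weight $1$ and pairs the
paths with the other two, which $\swap$ exchanges.
\end{example}

\begin{remark}
The involution principle is used at several nested levels, and we claim no
polynomial bound on the running time of $\Phi$. Nor do we claim that on
ordinary Dyck paths it coincides with any of the maps
of~\cite{HawkesA,HawkesB,BHLY}.
\end{remark}

\section{Further results}

\begin{corollary}
There is an explicit involution interchanging $\area$ and $\pdinv$ on the
unlabelled paths above any line, and in particular on $(m,n)$-Dyck paths for
all $m,n\ge1$. There is also one interchanging area and dinv on the Dyck
paths with $r$ zero labels, $k$ decorated rises and no other labels.
\end{corollary}

\begin{proof}
A path has exactly one labelling with $\asc=[n-1]$, obtained by numbering its
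north steps in increasing order of height. For this labelling $\dinv=\pdinv$.
For decorated paths, likewise, once the zero labels are placed there is
exactly one way to complete the labelling with $\asc=[n-1]$, and dinv is that
of the completed path. Apply Theorem~\ref{thm:main} with $D=[n-1]$.
\end{proof}

In the second statement, $k=0$ gives the Dyck paths with zero valleys treated
in~\cite{BHLY}, and $r=k=0$ gives the Dyck paths treated in~\cite{HawkesB}.

The two definitions of dinv also make sense when positive labels may repeat,
provided that labels still increase strictly up each column.

\begin{corollary}
On either family with repeated labels allowed, there is an explicit
involution that interchanges area and dinv and preserves the multiset of
labels.
\end{corollary}

\begin{proof}
Let $\mu$ list the multiplicities of the positive labels in order. Renumber
these labels $1,\ldots,n$ in increasing order, taking equal labels from the
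highest step to the lowest. This preserves area and dinv. It is a bijection
onto the paths for which $\asc$ is contained in the set of partial sums of
$\mu$, because a run of consecutive labels with decreasing heights cannot
have two labels in one column. That set of paths is stable under $\Phi$.
\end{proof}

Our last consequence compares different slopes, in the spirit of the
partition bijections of Loehr and Warrington~\cite{LW}.

\begin{corollary}
Suppose that $(p,c,n)$ and $(p',c',n)$ have the same lowest path. There is an
explicit bijection on the labelled paths that carries the statistics
$(\area,\dinv,\asc)$ of the first line to those of the second.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:line}, both $\mathcal L(p,c,n,D)$ and
$\mathcal L(p',c',n,D)$ are matched with $\F(x^{-b}\rho_{n,D})$. The
composite is a matching between two sets of positive terms, hence a
weight-preserving bijection.
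\end{proof}

\end{document}
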